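\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem*{openproblem}{Open Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\rcapa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fineint}{fine-int}

\begin{document}
\title{Local connectedness of the fine topology and fine Poincar\'e neighborhoods in metric spaces
\footnote{{\it Keywords\,}: metric measure space, fine topology, local connectedness, quasiconnected set, Cartan property, Poincar\'e inequality}}
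\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $p$-fine topology is locally connected on every complete doubling metric measure space supporting a $p$-Poincar\'e inequality, $1\le p<\infty$. Fine domains are rectifiably connected, and sets of zero capacity cannot disconnect them. For $p>1$ we further show that every point has a base of compact fine neighborhoods that themselves support a $p$-Poincar\'e inequality, with uniform constants. The results are applied to Newton-Sobolev spaces on quasiopen sets.
\end{abstract}

\section{Introduction}

Much of fine potential theory has now been carried over to complete metric spaces with a doubling measure and a $p$-Poincar\'e inequality. The Cartan, Choquet and Kellogg properties were studied for $1<p<\infty$ by Bj\"orn--Bj\"orn--Latvala \cite{BBL-WC,BBL-CCK}, and for $p=1$ by Lahti \cite{L,L-CK}; see Section \ref{sec:prelim} for definitions. The connectedness properties of the fine topology, however, have remained a Euclidean theory.

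Fuglede \cite{F} showed that the classical fine topology is locally connected, and that polar sets do not disconnect fine domains. Short paths in finely open sets were constructed by Lyons \cite{Ly}. In unweighted $\R^n$ with $p>1$, Adams--Lewis \cite{AL} proved that $p$-fine domains are arcwise connected, and Heinonen--Kilpel\"ainen--Mal\'y \cite{HKM} proved local connectedness. The theory was completed by the following result.

\begin{theorem}[Latvala \cite{La}]\label{thm:Latvala}
Let $1<p\le n$, and let $U$ be a $p$-finely open and $p$-finely connected subset of unweighted $\R^n$. If $N$ has zero $p$-capacity, then $U\setminus N$ is $p$-finely connected.
\end{theorem}

The need for a metric version arises in the work of Bj\"orn--Bj\"orn \cite{BB-U}. They showed, in metric spaces and for $p>1$, that a vanishing gradient forces Sobolev functions on a quasiopen set to be constant exactly when the set is \emph{quasiconnected}. They obtained the corresponding statement for fine connectedness only in unweighted $\R^n$, by means of Theorem \ref{thm:Latvala}. To our knowledge, both local connectedness and Latvala's theorem have been open in metric spaces, and even in weighted $\R^n$.

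We settle both questions for all $1\le p<\infty$. In Theorem \ref{thm:local} we show that the $p$-fine topology is locally connected and that fine domains are rectifiably connected. In Theorem \ref{thm:equiv} we prove Latvala's theorem in metric spaces, together with the equivalence of fine connectedness and quasiconnectedness.

The starting point is the method behind the Cartan-type property of \cite{L}. There a $1$-thin set is covered by balls obtained from the boxing inequality, and by summing the energies of Lipschitz cutoff functions one finds that the union of these balls is still thin. In Theorem \ref{thm:Cartan} we do this for every $p$, using \emph{all} small balls in which the given set has nonnegligible capacity. Seen from a point outside their union, the set is negligible at every scale, and so the Poincar\'e inequality can be used as if the set were absent.

For $p>1$ this enlargement can be iterated. In Theorem \ref{thm:PI} we show that every fine neighborhood of a point contains a compact fine neighborhood that is itself a doubling space supporting a $p$-Poincar\'e inequality, with constants depending only on those of the ambient space. This appears to be new even for the classical fine topology of $\R^n$. We do not obtain this stronger result for $p=1$. In Section \ref{sec:sobolev} we give applications to Sobolev spaces on quasiopen sets.

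\section{Preliminaries}\label{sec:prelim}

Here we fix the assumptions and collect the known results that are needed. Our general reference is \cite{BB}.

Let $1\le p<\infty$. We assume that $(X,d)$ is a complete metric space with at least two points, and that $\mu$ is a Borel regular measure with
\[
0<\mu(2B)\le C_d\,\mu(B)<\infty
\]
for all balls $B$. Balls are open and come with a given center and radius, and $aB(x,r):=B(x,ar)$. The space $X$ is proper. The noncentered maximal operator is denoted by $\cM$.

A curve is a rectifiable continuous map from a compact interval. A Borel function $g\ge0$ is an upper gradient of $u$ in $D\subset X$ if $|u(y)-u(z)|\le\int_\gamma g\,ds$ for every nonconstant curve $\gamma$ in $D$ with end points $y,z$. A measurable $g\ge 0$ is a $p$-weak upper gradient if this holds outside a curve family of zero $p$-modulus. We assume that $X$ supports a $p$-Poincar\'e inequality: there are $C_P,\lambda\ge1$ such that
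\[
\fint_B|u-u_B|\,d\mu\le C_P\,r\Big(\fint_{\lambda B}g^p\,d\mu\Big)^{1/p}
\]
for every ball $B$ of radius $r$, every bounded measurable $u$, and every upper gradient $g$ of $u$. Here $u_B$ is the mean value. The numbers $p,C_d,C_P,\lambda$ are called the \emph{data}, and $C,c>0$ denote constants depending only on them. If $p>1$, then by Keith--Zhong \cite{KZ} the space also supports a $q$-Poincar\'e inequality for some $1\le q<p$, with $q$ and the constants depending only on the data.

The Newton-Sobolev space $N^{1,p}(D)$ consists of the functions in $L^p(D)$ that have a $p$-weak upper gradient in $L^p(D)$; the minimal one is denoted by $g_u$. The capacity $\capa_p(A)$ is the infimum of $\int_X(|u|^p+g_u^p)\,d\mu$ over $u\in N^{1,p}(X)$ with $u\ge1$ on $A$. The variational capacity $\rcapa_p(A,D)$ is the infimum of $\int_X g_u^p\,d\mu$ over those such $u$ that vanish outside $D$. A set $U$ is \emph{quasiopen} if there are open sets $G$ of arbitrarily small capacity such that $U\cup G$ is open.

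\begin{definition}
For $A\subset X$ and $x\in X$, let
\[
\omega(r):=\frac{\rcapa_p(A\cap B(x,r),B(x,2r))}{\rcapa_p(B(x,r),B(x,2r))}.
\]
The set $A$ is \emph{thin} at $x$ if $\omega(r)^{1/(p-1)}/r$ is integrable near $0$ (when $p>1$), or if $\omega(r)\to0$ as $r\to0$ (when $p=1$). A set is \emph{finely open} if its complement is thin at each of its points. These sets form the \emph{fine topology}, and $\fineint D$ is the interior of $D$ in it. A \emph{fine domain} is a nonempty finely open and finely connected set. A quasiopen set is \emph{quasiconnected} if it is not the union of two disjoint quasiopen sets of positive capacity.
\end{definition}

\begin{theorem}\label{thm:known}
The following hold.
\begin{enumerate}[{\rm(i)}]
\item If $x\in D$ and $X\setminus D$ is thin at $x$, then $x\in\fineint D$.
\item If $A$ is thin at $x\notin A$, then some open set containing $A$ is thin at $x$.
\item A set is quasiopen if and only if it is the union of a finely open set and a set of zero capacity.
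\item A quasiopen set $U$ is measurable, and $\gamma^{-1}(U)$ is relatively open for $p$-almost every curve $\gamma$.
\end{enumerate}
\end{theorem}

For $p>1$, parts (i)--(iii) are found in \cite{BB-OD}, \cite{BBL-WC} and \cite[Theorem 1.4]{BBL-CCK}, respectively. For $p=1$, see \cite[Corollary 3.5]{L-Fed}, \cite[Section 3]{L} and \cite[Corollary 6.12]{L-CK}. For (iv), see \cite[Lemma 9.3]{BB-OD} and \cite{S,BBM}.

We will measure the size of a set in a ball as follows.

\begin{definition}
For $1\le q\le p$, a set $A\subset X$ and a ball $B$ of radius $r$, let
\[
\Theta_q(A,B):=\inf\fint_B(\zeta^q+r^qg^q)\,d\mu .
\]
The infimum is over all \emph{admissible pairs} $(\zeta,g)$, meaning that $\zeta\colon B\to[0,1]$ is measurable, $\zeta=1$ on $A\cap B$, and $g$ is an upper gradient of $\zeta$ in $B$.
\end{definition}

Taking suprema of admissible pairs shows that $\Theta_q(\cdot,B)$ is countably subadditive. By the definition and H\"older's inequality,
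\begin{equation}\label{eq:basic}
\frac{\mu(A\cap B)}{\mu(B)}\le\Theta_q(A,B)\le1
\quad\textrm{and}\quad
\Theta_q(A,B)\le2\,\Theta_p(A,B)^{q/p}.
\end{equation}
If $B'\subset B$ has radius $s\le r$, then by restriction
\begin{equation}\label{eq:nested}
\Theta_q(A,B')\le\frac{\mu(B)}{\mu(B')}\,\Theta_q(A,B).
\end{equation}
If $B'$ is any ball of radius $s\le2r$, a Lipschitz cutoff function gives
\begin{equation}\label{eq:bump}
\Theta_q(5B',B)\le C\Big(\frac rs\Big)^q\frac{\mu(B')}{\mu(B)}.
\end{equation}

For small $r$ and $B=B(x,r)$, the capacity $\rcapa_p(B,2B)$ is comparable to $\mu(B)/r^p$, see \cite[Proposition 6.16]{BB}. Thus the Sobolev inequality \cite[Theorem 5.51]{BB} gives $\Theta_p(A,B)\le C\omega(r)$, while multiplication by a cutoff function gives $\omega(r)\le C\Theta_p(A,2B)$. In view of \eqref{eq:nested}, $A$ is therefore thin at $x$ if and only if
\begin{equation}\label{eq:thin}
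\begin{cases}
\sum_{j=1}^\infty\Theta_p(A,B(x,2^{-j}))^{1/(p-1)}<\infty,&p>1,\\
\lim_{j\to\infty}\Theta_1(A,B(x,2^{-j}))=0,&p=1.
\end{cases}
\end{equation}
In both cases $\Theta_p(A,B(x,r))\to0$ as $r\to0$. By \eqref{eq:basic}, a finely open set has density one at each of its points. In particular, nonempty finely open sets have positive measure and positive capacity. Sets of zero capacity are thin everywhere, and hence finely closed.

The space $X$ is quasiconvex, so its inner metric is geodesic and bi-Lipschitz equivalent to $d$. By \eqref{eq:nested} and \eqref{eq:thin}, passing to this metric preserves the fine topology. It affects only the constants in our assumptions and results. Hence \emph{we assume from now on that $X$ is geodesic}. Then
\begin{equation}\label{eq:PI}
\fint_B|u-u_B|^p\,d\mu\le Cr^p\fint_Bg^p\,d\mu
\end{equation}
whenever $B$ has radius $r$ and $u$ is a bounded measurable function on $B$ with $p$-weak upper gradient $g$ in $B$; see \cite[Section 9]{HaKo} or \cite[Chapter 4]{BB}. (For $u$ defined only in $B$, use a cutoff function and exhaust $B$ by concentric balls.)

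When $p=1$, we also use the perimeter $P(F,\cdot)$ of Miranda \cite{M}. If $\zeta$ is bounded and measurable with upper gradient $g$ in $B$, the coarea formula gives $\int_\R P(\{\zeta>t\},B)\,dt\le\int_Bg\,d\mu$. From \eqref{eq:PI} we get the relative isoperimetric inequality
\begin{equation}\label{eq:isop}
\min\{\mu(B\cap F),\mu(B\setminus F)\}\le CrP(F,B).
\end{equation}

\section{A Cartan-type property for balls}

In this section we show that a thin set stays thin when we add to it all small balls in which it is not negligible. The second half of the following proof is the capacitary weak type estimate of Kinnunen--Latvala \cite{KL} when $p>1$, and the boxing argument of \cite{KKST} when $p=1$.

\begin{lemma}\label{lem:weak}
Let $A\subset X$, let $B$ be a ball of radius $r$, and let $0<\eps,\kappa\le1$. Let $H$ be the union of all balls $B'$ of radius at most $\kappa r$ with $\Theta_p(A,B')>\eps$. Then for $1\le q\le p$,
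\[
\Theta_q(H,B)\le C\big(\kappa^{p-q}\eps^{-1}\tau+\tau^{q/p}\big),
\qquad\textrm{where }\tau:=\Theta_p(A,20B).
\]
\end{lemma}

\begin{proof}
It suffices to prove the estimate for every $\tau>\Theta_p(A,20B)$. Take an admissible pair $(\zeta,g)$ for $A$ in $20B$ with
\begin{equation}\label{eq:pair}
\int_{20B}(\zeta^p+r^pg^p)\,d\mu\le C\tau\mu(B).
\end{equation}
Only the balls $B'$ that meet $B$ matter, and these lie in $3B$. Let $H'$ be the union of those with $\zeta_{B'}\le\frac12$, and $H''$ the union of the rest.

Consider a ball $B'$ of the first kind, with radius $s$. The function $\min\{1,2|\zeta-\zeta_{B'}|\}$ equals $1$ on $A\cap B'$ and has upper gradient $2g$. Thus \eqref{eq:PI} gives
\[
\eps\,\frac{\mu(B')}{s^p}\le C\int_{B'}g^p\,d\mu .
\]
Choose disjoint such balls $B_i$, with radii $s_i$, so that the balls $5B_i$ cover $H'$. By \eqref{eq:bump} and \eqref{eq:pair},
\[
\Theta_q(H',B)\le C\sum_i\Big(\frac r{s_i}\Big)^q\frac{\mu(B_i)}{\mu(B)}
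\le C\kappa^{p-q}\sum_i\Big(\frac r{s_i}\Big)^p\frac{\mu(B_i)}{\mu(B)}
\le C\kappa^{p-q}\eps^{-1}\tau .
\]
By \eqref{eq:basic}, it remains to show that $\Theta_p(H'',B)\le C\tau$.

Suppose first that $p>1$, and let $q_0<p$ be the exponent from \cite{KZ}. For $z\in B$ and $t\in\{4r,2r,r,r/2,\ldots\}$, define
\[
\zeta_t(z):=\frac{\int k_t(z,w)\zeta(w)\,d\mu(w)}{\int k_t(z,w)\,d\mu(w)},
\qquad k_t(z,w):=\Big(1-\frac{d(z,w)}t\Big)_+ .
\]
The denominator is comparable to $\mu(B(z,t))$, so $\zeta_t\le C\cM(\zeta\chi_{20B})$. The normalized kernel has integral one and is locally Lipschitz in $z$, with constant $C/(t\mu(B(z,t)))$. Hence $\zeta_t$ is locally Lipschitz, and its pointwise Lipschitz constant at $z$ is at most
\[
\frac Ct\fint_{B(z,2t)}|\zeta-\zeta_{B(z,2t)}|\,d\mu
\le C\cM(g^{q_0}\chi_{20B})(z)^{1/q_0}.
\]
The right-hand side is then an upper gradient of $\sup_t\zeta_t$ in $B$. If $z\in B$ lies in a ball $B'$ of the second kind, with radius $s$, choose $t\in[4s,8s)$. Then $k_t(z,\cdot)\ge\frac12$ on $B'$, and so $\zeta_t(z)\ge1/(4C_d^4)$. Testing with $\min\{1,4C_d^4\sup_t\zeta_t\}$, and using the maximal theorem in $L^p$ and $L^{p/q_0}$, we get $\Theta_p(H'',B)\le C\tau$.

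Now suppose that $p=1$. We may assume that $\tau$ is small. By the coarea formula and \eqref{eq:pair}, there is $t\in(\frac18,\frac14)$ such that $F:=\{\zeta>t\}$ satisfies
\[
\mu(F)+rP(F,20B)\le C\tau\mu(B).
\]
Let $B'$ be of the second kind. The proportion of $F$ in $B'$ exceeds $\frac14$. Since $\tau$ is small, the proportion is less than $\frac14$ in the ball $2^jB'$ whose radius lies in $[r,2r)$. Let $B''$ be the first of the balls $2B',4B',\ldots$ in which the proportion is at most $\frac14$. There it is at least $1/(4C_d)$, and so \eqref{eq:isop} gives $\mu(B'')/s\le CP(F,B'')$, where $s<2r$ is the radius of $B''$. Note that $B''\subset 4B$. Applying the $5$-covering theorem to these balls, and then \eqref{eq:bump}, we obtain
\[
\Theta_1(H'',B)\le Cr\,\frac{P(F,20B)}{\mu(B)}\le C\tau .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Cartan}
Let $A\subset X$ be thin at $x$, and let $0<\eps<1$. Then there is $R>0$ such that the union $A^*$ of all balls $B$ of radius at most $R$ with $\Theta_p(A,B)>\eps$ is thin at $x$ and does not contain $x$. If $A$ is open, then $A\subset A^*$.
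\end{theorem}

\begin{proof}
Choose $R$ so that $\Theta_p(A,B(x,t))\le\eps/C_d^3$ for $t\le3R$. If a ball $B(y,s)$ with $r\le s\le R$ meets $B(x,r)$, then $B(y,s)\subset B(x,3s)\subset B(y,5s)$. Hence $\Theta_p(A,B(y,s))\le\eps$ by \eqref{eq:nested}. Thus each of the balls forming $A^*$ that meets $B(x,r)$ has radius less than $r$. Since $r$ is arbitrary, $x\notin A^*$. Lemma \ref{lem:weak}, with $q=p$ and $\kappa=1$, now gives
\[
\Theta_p(A^*,B(x,r))\le C\eps^{-1}\Theta_p(A,B(x,20r))\quad\textrm{for all }r>0.
\]
By \eqref{eq:nested} and \eqref{eq:thin}, $A^*$ is thin at $x$. The last claim holds because $\Theta_p(A,B)=1$ when $B\subset A$.
\end{proof}

\section{Fine components}

In this section we prove the connectedness results. We begin with a substitute for the Poincar\'e inequality in a ball from which a set of small capacity has been removed.

\begin{lemma}\label{lem:interval}
For each $0<\sigma<\frac12$ there are $0<\eps(\sigma)<1$ and $C(\sigma)>0$, depending also on the data, with the following property. Let $Z$ be closed, and let $B$ be a ball of radius $r$ with $\Theta_p(X\setminus Z,B)\le\eps(\sigma)$. Let $u\colon Z\to\R$ be measurable, with $p$-weak upper gradient $g$ in $Z$. Then there is a compact interval $I(B)$ such that
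\[
\mu(\{y\in B\cap Z:\,u(y)\in I(B)\})\ge(1-\sigma)\mu(B)
\]
and
\[
\diam I(B)\le C(\sigma)\,r\Big(\frac1{\mu(B)}\int_{B\cap Z}g^p\,d\mu\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Write $\eps=\eps(\sigma)$, where $\eps\le2^{-p-4}\sigma$ is to be chosen. By \eqref{eq:basic}, $\mu(B\setminus Z)\le\sigma\mu(B)/4$. Choose quantiles $a\le b$ of $u$ on $B\cap Z$ such that the sets $\{u<a\}$ and $\{u>b\}$ have measure at most $\sigma\mu(B)/4$, while $\{u\le a\}$ and $\{u\ge b\}$ have measure at least $\sigma\mu(B)/4$. Then $I(B):=[a,b]$ has the first property. For the second we may assume that $a<b$.

Take an admissible pair $(\zeta,h)$ for $X\setminus Z$ in $B$ with $\fint_B(\zeta^p+r^ph^p)\,d\mu\le2\eps$. Define
\[
v:=\min\Big\{\frac{(u-a)_+}{b-a},\,1-\zeta\Big\}\ \textrm{ on }B\cap Z,
\qquad v:=0\ \textrm{ on }B\setminus Z.
\]
We claim that $g\chi_Z/(b-a)+h$ is a $p$-weak upper gradient of $v$ in $B$. The required inequality is clear for $p$-almost every curve in $B\cap Z$. Suppose that a curve $\gamma$ in $B$ contains a point $w\notin Z$. Then at either end point $y$,
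\[
0\le v(y)\le\zeta(w)-\zeta(y)\le\int_\gamma h\,ds,
\]
which proves the claim.

Now $v=0$ on a set of measure at least $\sigma\mu(B)/4$. Moreover, $v\ge\frac12$ on $\{u\ge b\}\cap\{\zeta\le\frac12\}$, which has measure at least $(\sigma/4-2^{p+1}\eps)\mu(B)\ge\sigma\mu(B)/8$. Hence by \eqref{eq:PI},
\[
\frac\sigma{16}\le\fint_B|v-v_B|\,d\mu
\le\frac{Cr}{b-a}\Big(\frac1{\mu(B)}\int_{B\cap Z}g^p\,d\mu\Big)^{1/p}+C\eps^{1/p}.
\]
The last term can be absorbed when $\eps$ is small enough.
\end{proof}

If the lemma applies in two balls $B,B'$ to the same function, then clearly
\begin{equation}\label{eq:meet}
\mu(B\cap B')>\sigma(\mu(B)+\mu(B'))\quad\textrm{implies}\quad I(B)\cap I(B')\neq\emptyset .
\end{equation}
In the rest of this section we take $\sigma:=1/(4C_d^2)$ and $\eps_0:=\eps(\sigma)$. Then \eqref{eq:meet} applies whenever $B'\subset B$ and $\mu(B)\le C_d^2\mu(B')$.

\begin{lemma}\label{lem:curve}
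There is $L\ge1$, depending only on the data, with the following property. Let $H$ be open, let $y\ne z$, and suppose that
\[
\Theta_p(H,B(y,s))\le\eps_0\quad\textrm{and}\quad\Theta_p(H,B(z,s))\le\eps_0
\quad\textrm{for }0<s\le2d(y,z).
\]
Then $y$ and $z$ can be joined by a curve in $X\setminus H$ of length at most $Ld(y,z)$.
\end{lemma}

\begin{proof}
Let $Z:=X\setminus H$ and $\ell:=d(y,z)$. Put $B_j:=B(y,2^{1-j}\ell)$ for $j\ge0$ and $B_{-j}:=B(z,2^{1-j}\ell)$ for $j\ge1$. Suppose that $u$ is measurable on $Z$ with upper gradient $1$. By \eqref{eq:meet}, the intervals $I(B_i)$ and $I(B_{i+1})$ intersect for every integer $i$. The sum of all their lengths is at most $L\ell$, with $L:=6C(\sigma)+1$.

Fix $j\ge1$. For $w\in Z$, let $\rho(w)\in[0,\infty]$ be the infimum of the lengths of curves in $Z$ from $w$ to $\overline{B_j}$, with constant curves allowed. Since $Z$ is closed and $X$ is proper, the Arzel\`a--Ascoli theorem shows that $\rho$ is lower semicontinuous and that the infimum is attained when it is finite. The function $u:=\min\{\rho,L\ell+1\}$ has upper gradient $1$ in $Z$ and vanishes on $Z\cap B_j$. Thus $0\in I(B_j)$, and so $u\le L\ell$ at some point of $Z\cap B_{-j}$. This gives a curve in $Z$ from $B_{-j}$ to $\overline{B_j}$ of length at most $L\ell$. Letting $j\to\infty$ and using the Arzel\`a--Ascoli theorem again, we obtain the desired curve.
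\end{proof}

For a quasiopen set $U$, let $\cZ(U)$ be the class of measurable functions $u\colon U\to\R$ that have $0$ as a $p$-weak upper gradient in $U$. By Theorem \ref{thm:known}(iv) and the connectedness of intervals,
\begin{equation}\label{eq:char}
\chi_W\in\cZ(U)\quad\textrm{if $W\subset U$ and both $W$ and $U\setminus W$ are quasiopen.}
\end{equation}
The main point of the next result is that the set $V_x$ does not depend on $u$.

\begin{proposition}\label{prop:Vx}
Let $U$ be finely open and let $x\in U$. Then there is a finely open set $V_x$ with $x\in V_x\subset U$ such that
\begin{enumerate}[{\rm(i)}]
\item any $y,z\in V_x$ can be joined by a curve in $U$ of length at most $Ld(y,z)$;
\item every $u\in\cZ(U)$ is a.e.\ constant on $V_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:known}(ii), there is an open set $H\supset X\setminus U$ that is thin at $x$. Apply Theorem \ref{thm:Cartan} to $H$ with $\eps=\eps_0$, obtaining $R$ and $H^*\supset H$. Let
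\[
V_x:=\fineint\big(B(x,R/4)\setminus H^*\big)\subset U.
\]
Then $x\in V_x$ by Theorem \ref{thm:known}(i), and $\Theta_p(H,B(y,s))\le\eps_0$ for all $y\in V_x$ and $s\le R$. Thus (i) follows from Lemma \ref{lem:curve}.

Let $u\in\cZ(U)$, and apply Lemma \ref{lem:interval} with $Z=X\setminus H$ and $g=0$. For $y\in V_x$ and $s\le R$, the interval $I(B(y,s))$ is a single point. By \eqref{eq:meet}, this point does not depend on $s$. Comparing $B(y,R/2)$ with $B(x,R)$ shows that it does not depend on $y$ either; call it $a$. Then $\{u=a\}$ has lower density at least $1-\sigma$ at every point of $V_x$. By Lebesgue's differentiation theorem, $u=a$ a.e.\ on $V_x$.
\end{proof}

We denote this constant value by $u^*(x)$. If $y\in V_x$, then $V_x\cap V_y$ is a nonempty finely open set and so has positive measure. Therefore
\begin{equation}\label{eq:star}
u^*(y)=u^*(x)\quad\textrm{for all }y\in V_x\textrm{ and }u\in\cZ(U).
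\end{equation}

\begin{theorem}\label{thm:local}
The fine topology is locally connected. More precisely, a finely open set $U$ has at most countably many fine components, and they are finely open. Any two points of the same fine component can be joined by a rectifiable curve in that component.
\end{theorem}

\begin{proof}
Call $x,y\in U$ equivalent if $u^*(x)=u^*(y)$ for all $u\in\cZ(U)$. By \eqref{eq:star}, the equivalence classes are finely open. They have positive measure, so there are at most countably many of them.

Suppose that a class is the union of two disjoint nonempty finely open sets $W$ and $W'$. Then $U\setminus W$ is the union of $W'$ and the other classes, and so it is finely open. By Theorem \ref{thm:known}(iii) and \eqref{eq:char}, $u:=\chi_W\in\cZ(U)$. For $x\in W$, the set $V_x\cap W$ has positive measure, and so $u^*(x)=1$. In the same way $u^*=0$ on $W'$. This contradicts the definition of a class. Thus the classes are finely connected, and hence they are exactly the fine components of $U$.

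Finally, apply Proposition \ref{prop:Vx}(i) in a fine component $W$. It shows that the relation of being joined by a curve in $W$ has finely open classes. Since $W$ is finely connected, there is only one class.
\end{proof}

\begin{theorem}\label{thm:equiv}
For a nonempty finely open set $U$, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $U$ is finely connected.
\item Every $u\in\cZ(U)$ is a.e.\ constant.
\item $U$ is quasiconnected.
\item $U\setminus N$ is finely connected whenever $\capa_p(N)=0$.
\end{enumerate}
\end{theorem}

For $p>1$, the equivalence of (b) and (c) is essentially the result of \cite{BB-U}. The new implications are those starting from (a).

\begin{proof}
(a) $\Rightarrow$ (b). By \eqref{eq:star} and fine connectedness, $u^*$ is a constant $a$. Since $V_x$ has density one at $x$, the set $\{u=a\}$ has density one at every point of $U$. Hence $u=a$ a.e.

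(b) $\Rightarrow$ (c). If $U$ is the union of two disjoint quasiopen sets, then by \eqref{eq:char} one of them has measure zero. Its fine interior is then empty, so it has zero capacity by Theorem \ref{thm:known}(iii).

(c) $\Rightarrow$ (d). The set $U\setminus N$ is finely open. If it is the union of two disjoint nonempty finely open sets $W$ and $W'$, then $W\cup(N\cap U)$ and $W'$ are disjoint quasiopen sets of positive capacity whose union is $U$.

(d) $\Rightarrow$ (a). Take $N=\emptyset$.
\end{proof}

\section{Fine Poincar\'e neighborhoods}

In Proposition \ref{prop:Vx}, the curves joining points of $V_x$ may leave $V_x$. In this section we show that for $p>1$, one can find a fine neighborhood that contains enough curves to support a Poincar\'e inequality by itself.

\begin{theorem}\label{thm:PI}
Let $1<p<\infty$, let $U$ be finely open, and let $x\in U$. For every sufficiently small $R>0$ there is a compact set $K\subset U\cap B(x,4R)$ such that $x\in\fineint K$,
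\begin{equation}\label{eq:density}
\mu(K\cap B(y,r))\ge c\,\mu(B(y,r))\quad\textrm{for all }y\in K\textrm{ and }0<r\le7R,
\end{equation}
and the space $(K,d,\mu|_K)$ is doubling and supports a $p$-Poincar\'e inequality. All the constants depend only on the data.
\end{theorem}

\begin{proof}
Fix $q<p$ such that $X$ supports a $q$-Poincar\'e inequality. Lemmas \ref{lem:weak}, \ref{lem:interval} and \ref{lem:curve} then also hold with $q$ in place of $p$. In this proof, $\eps(\sigma)$, $\eps_0$ and $L$ refer to the exponent $q$. Let $A\supset X\setminus U$ be open and thin at $x$. Put $r_k:=\delta^kR$ for $k\ge0$, where $0<\delta<1$ will be chosen in Step 2.

\medskip\noindent\textbf{Step 1: a system of balls.}
We choose radii that avoid near tangencies, a device taken from Rajala \cite{R}. Let $N_k$ be a maximal $r_k$-separated subset of $X$, with $x\in N_0$. A ball of radius $7r_k$ contains at most $n_0=n_0(C_d)$ points of $N_k$. Let $c_0:=1/(4n_0)$. Choose radii $\rho_w\in[2r_k,3r_k]$, $w\in N_k$, one at a time so that
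\[
|d(w,w')-\rho_w-\rho_{w'}|\ge c_0r_k\quad\textrm{for distinct }w,w'\in N_k.
\]
This is possible because at each stage the excluded radii have total length at most $2n_0c_0r_k<r_k$. We call $B(w,\rho_w)$, $w\in N_k$, the balls of \emph{level} $k$. They cover $X$. Since $X$ is geodesic, two balls of level $k$ either have distance at least $c_0r_k$, or their intersection contains a ball of radius $c_0r_k/2$.

Fix $0<\sigma<1/(4C_d^4)$ so small that the hypothesis of \eqref{eq:meet} holds for any two intersecting balls of the same level. Let $c_1:=c_0/(24L)$. Then fix $0<\beta\le\min\{\frac14,\eps(\sigma)\}$ so small that every ball of radius $c_1r_k$ contained in a ball $B$ of level $k$ has measure greater than $\beta\mu(B)$. None of these constants depends on $\delta$.

\medskip\noindent\textbf{Step 2: good balls.}
Given $0<\eps<1$, call a ball $B$ of the system \emph{good} if $\Theta_p(A,400B)\le\eps$, and \emph{bad} otherwise. Let $H_k$ be the union of the bad balls of all levels greater than $k$. Let $H_k^*$ be the union of all balls $B'$ in $X$ of radius at most $r_k$ with $\Theta_q(H_k,B')>\eps_0$. These sets are open, they decrease with $k$, and $H_k\subset H_k^*$.

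Require that $\delta\le c_0/56$, and let $B$ be a good ball of level $k$. We apply Lemma \ref{lem:weak} twice. First we use it in $B$ with both exponents equal to $q$. Then we use it in $20B$ with exponents $q<p$ and $\kappa=30\delta$, noting that for a bad ball $B'$ of level greater than $k$, the radius of $400B'$ is at most $1200\delta r_k$. This gives
\[
\Theta_q(H_k^*,B)\le C\,\Theta_q(H_k,20B)\le C\big(\delta^{p-q}+\eps^{q/p}\big).
\]
Since $q<p$, we can now fix $\delta$ and $\eps$, depending only on the data, so that
\begin{equation}\label{eq:small}
\Theta_q(H_k^*,B)\le\beta\quad\textrm{for every good ball $B$ of level $k$.}
\end{equation}

For such a ball, put $V_B:=B\setminus H_k^*$. By \eqref{eq:basic} and \eqref{eq:small}, $V_B$ meets every ball of radius $t:=c_1r_k$ contained in $B$. We claim that there is a connected set $\Gamma_B$ with
\begin{equation}\label{eq:Gamma}
V_B\subset\Gamma_B\subset\{y:\,\dist(y,B)\le c_0r_k/8\}\setminus H_k.
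\end{equation}
Let $w$ be the center of $B$, and fix $w'\in V_B\cap B(w,t)$. Given $y\in V_B$, move along a geodesic from $y$ to $w$ in steps of length $t$, the last step being possibly shorter. After each step we are at the center of a ball of radius $t$ contained in $B$, and we select a point of $V_B$ in this ball. We obtain a finite sequence in $V_B$ from $y$ to $w'$ with consecutive distances at most $3t$. As $6t\le r_k$, Lemma \ref{lem:curve} joins consecutive points by curves in $X\setminus H_k$ of length at most $3Lt=c_0r_k/8$. Let $\Gamma_B$ be the union of all these curves, over all $y\in V_B$. This proves the claim.

\medskip\noindent\textbf{Step 3: the set $K$.}
The \emph{children} of a good ball $B$ of level $k$ are the balls of level $k+1$ that meet $\Gamma_B$. They are good by \eqref{eq:Gamma}, and there are at most $C$ of them. They cover the connected set $\Gamma_B$, so any two of them are joined by a chain of successively intersecting children. Let
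\[
\widehat B:=\{y:\,\dist(y,B)\le c_0r_k/4\}\subset2B .
\]
Since $7\delta\le c_0/8$, we have $\widehat{B'}\subset\widehat B$ for every child $B'$ of $B$.

Let $A^*$ and $R_1$ be given by Theorem \ref{thm:Cartan} for $A$ and $\eps$. Let $A^{**}$ and $R_2$ be given by the same theorem for $A^*$ and $(\eps_0/2)^{p/q}$. Assume that $R\le\min\{R_1/1200,R_2\}$. Since $x\notin A^*$, the ball $B_0$ of level $0$ centered at $x$ is good. Moreover, $H_0\subset A^*$, and so $H_0^*\subset A^{**}$ by \eqref{eq:basic}.

Let $\cF_0:=\{B_0\}$, let $\cF_{k+1}$ consist of all children of the balls in $\cF_k$, and define
\[
K:=\bigcap_{k=0}^\infty\bigcup_{B\in\cF_k}\widehat B .
\]
This is a compact subset of $B(x,4R)$, with diameter less than $7R$. If $y\in K\cap A$, then for large $k$ the ball $B\in\cF_k$ with $y\in\widehat B$ satisfies $400B\subset A$. Then $\Theta_p(A,400B)=1$, although $B$ is good. Hence $K\subset X\setminus A\subset U$.

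If $B\in\cF_k$ and $y\in V_B$, then any ball $B'$ of level $k+1$ containing $y$ is a child of $B$, and $y\in V_{B'}$. By induction, $V_B\subset K$. In particular $K\supset B_0\setminus A^{**}$, and so $x\in\fineint K$ by Theorem \ref{thm:known}(i). By \eqref{eq:small}, we also have
\begin{equation}\label{eq:Ksmall}
\Theta_q(X\setminus K,B)\le\beta\quad\textrm{for all }B\in\cF_k,\ k\ge0.
\end{equation}
For $y\in K$ and each $k$, there is $B\in\cF_k$ with $y\in\widehat B$. Then $B\subset B(y,7r_k)$ and $\mu(K\cap B)\ge\frac34\mu(B)$. This gives \eqref{eq:density}, and it follows that $\mu|_K$ is doubling.

\medskip\noindent\textbf{Step 4: the Poincar\'e inequality.}
Let $u$ be bounded and measurable on $K$, with upper gradient $g$ in $K$. Extend both functions by zero. By \eqref{eq:Ksmall}, Lemma \ref{lem:interval} with exponent $q$ and $Z=K$ provides an interval $I(B)$ for every $B\in\cF_k$. By the choice of $\sigma$, the intervals of two intersecting balls of $\cF_k$ intersect.

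Let $B\in\cF_k$. We claim that $I(B)$ meets $I(B')$ for some child $B'$. The set $S:=\{y\in V_B:\,u(y)\in I(B)\}$ is covered by the children, and
\[
\mu(S)\ge(1-\sigma-\beta)\mu(B)\ge\tfrac12\mu(B).
\]
The balls of radius $r_{k+1}/2$ concentric with the children are disjoint and lie in $2B$, so $\sum_{B'}\mu(B')\le C_d^4\mu(B)$. If the claim were false, then $\mu(S\cap B')\le\sigma\mu(B')$ for every child. This would give $\mu(S)\le\sigma C_d^4\mu(B)<\frac14\mu(B)$, a contradiction.

The children form a connected family of at most $C$ balls, each of measure at least $c\mu(B)$. It follows that for \emph{every} child $B'$ of $B$,
\begin{equation}\label{eq:link}
\diam\big(I(B)\cup I(B')\big)\le Cr_k\Big(\fint_{2B}g^q\,d\mu\Big)^{1/q}.
\end{equation}

Let $y\in K$ be a Lebesgue point of $u$. The families $\cF_k$ are finite, so by K\"onig's lemma there are balls $B^y_k\in\cF_k$, each a child of the preceding one, with $y\in\widehat{B^y_k}$. The function $u$ takes values in $I(B_k^y)$ on a fixed proportion of $B(y,7r_k)$. Thus $\dist(u(y),I(B_k^y))\to0$ as $k\to\infty$. Summing \eqref{eq:link}, we obtain for every $k\ge 0$ and $a\in I(B^y_k)$ that
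\begin{equation}\label{eq:telescope}
|u(y)-a|\le Cr_k\sup_{s\le10r_k}\Big(\fint_{B(y,s)}g^q\,d\mu\Big)^{1/q}.
\end{equation}

Let $z\ne y$ be another Lebesgue point in $K$. Let $k$ be the largest index with $d(y,z)\le c_0r_k/4$, or $k=0$ if there is none. Then $r_k\le Cd(y,z)$. If $k=0$, we have $B_k^y=B_k^z$. Otherwise the distance between these two balls is at most $3c_0r_k/4$, and so they intersect by Step 1. In both cases we can use \eqref{eq:telescope} at $y$ and at $z$ with the same $a$.

Hence there is $\Lambda\ge1$, depending only on the data, such that for every ball $B$ of radius $r$ centered in $K$,
\[
|u(y)-u(z)|\le Cr\big(h(y)+h(z)\big)\quad\textrm{for a.e.\ }y,z\in K\cap B,
\]
where $h:=\cM(g^q\chi_{K\cap\Lambda B})^{1/q}$. Average over $y$ and $z$. By H\"older's inequality, the maximal theorem in $L^{p/q}(X)$, and the doubling property of $\mu|_K$, we get
\[
\fint_{K\cap B}|u-u_{K\cap B}|\,d\mu\le Cr\Big(\fint_{K\cap\Lambda B}g^p\,d\mu\Big)^{1/p}.\qedhere
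\]
\end{proof}

Open sets can be exhausted by uniform domains, see \cite{R}. No such description is possible for the sets $K$ above.

\begin{example}
Let $X=\R^n$ (unweighted) and $1<p\le n$, so that points have zero capacity. Let $\{x_i\}$ be dense in $\R^n\setminus\{0\}$. If the radii $s_i<|x_i|/2$ tend to zero fast enough, then $A:=\bigcup_iB(x_i,s_i)$ is thin at $0$. Thus $U:=\fineint(\R^n\setminus A)$ contains $0$, but every subset of $U$ has empty Euclidean interior.
\end{example}

The factor $\delta^{p-q}$ in Step 2 is not available when $p=1$, and we leave the following question unanswered.

\begin{openproblem}
Does Theorem \ref{thm:PI} hold for $p=1$?
\end{openproblem}

\section{Application to fine Sobolev spaces}\label{sec:sobolev}

Newton-Sobolev spaces on quasiopen sets were studied in \cite{BBL-SS} for $p>1$ and in \cite{L} for $p=1$. We can now describe the functions with vanishing gradient in terms of the fine topology.

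\begin{theorem}
Let $1\le p<\infty$. Every quasiopen set $U$ is the disjoint union of a set of zero capacity and at most countably many fine domains $U_j$. It is quasiconnected if and only if there is at most one $U_j$. A function $u\in N^{1,p}(U)$ satisfies $g_u=0$ a.e.\ if and only if it is a.e.\ constant on each $U_j$.
\end{theorem}

\begin{proof}
The decomposition follows from Theorems \ref{thm:known}(iii) and \ref{thm:local}. By Theorem \ref{thm:known}(iii), adding or removing a set of zero capacity does not affect quasiconnectedness. Thus the second claim follows from Theorem \ref{thm:equiv}.

If $g_u=0$ a.e., then every truncation of $u$ belongs to $\cZ(U_j)$, and so $u$ is a.e.\ constant on $U_j$ by Theorem \ref{thm:equiv}. Conversely, $g_u=0$ a.e.\ on every level set of $u$, see \cite[Corollary 2.21]{BB}.
\end{proof}

By \cite[Proposition 5.5]{BBL-SS}, a function in $N^{1,p}(U)$ can be extended to $X$ from each member of a suitable quasicovering of $U$. That covering is allowed to depend on the function. Theorem \ref{thm:PI} gives one covering for all functions, together with norm estimates.

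\begin{theorem}
Let $1<p<\infty$ and let $U$ be quasiopen. Then there are at most countably many compact sets $K_j\subset U$ with
\[
\capa_p\Big(U\setminus\bigcup_j\fineint K_j\Big)=0
\]
that are doubling and support a $p$-Poincar\'e inequality, with uniform constants. For each $j$ there is a bounded linear operator $T_j\colon N^{1,p}(U)\to N^{1,p}(X)$ with $T_ju=u$ a.e.\ on $K_j$, and the restriction map $N^{1,p}(U)\to L^p(K_j)$ is compact.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:PI} at every point of $\fineint U$. By the quasi-Lindel\"of principle, see \cite{BBL-SS}, any family of finely open sets has a countable subfamily with the same union up to a set of zero capacity. Together with Theorem \ref{thm:known}(iii), this gives the sets $K_j$.

By \cite[Theorem 1.3 and Proposition 1.10]{GIZ}, a measurable set that satisfies a measure density condition such as \eqref{eq:density} and supports a $p$-Poincar\'e inequality admits a bounded linear extension operator for $N^{1,p}$, $1<p<\infty$. Composing this operator with the restriction to $K_j$ gives $T_j$. The last claim then follows from the compactness of the restriction map $N^{1,p}(X)\to L^p(B)$ for balls $B$, see \cite[Section 8]{HaKo}.
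\end{proof}

\end{document}
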